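\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\nP}[1]{\#_{#1}\mathrm{P}}
\newcommand{\SAT}[1]{\#_{#1}\textsc{Sat}}
\newcommand{\Homs}[2]{\#_{#1}\textsc{HomsTo}\,{#2}}
\newcommand{\PartLab}[2]{\#_{#1}\textsc{PartLabHomsTo}\,{#2}}
\newcommand{\CSP}[2]{\#_{#1}\mathrm{CSP}({#2})}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\calD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Counting Homomorphisms to Square-Free Graphs,\\ Modulo Any Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
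For a fixed graph $H$ and an integer $k\geq2$, the problem $\Homs{k}{H}$ asks for the number of homomorphisms from a given graph to $H$, modulo $k$. G\"obel, Goldberg and Richerby classified its complexity for $k=2$ and square-free $H$, and Bulatov and Kazeminia did so for prime $k$ and all $H$. Higher prime powers have remained open, even for trees. We prove a dichotomy, with a decidable criterion, that contains both results. It holds for every modulus when $H$ is square-free, and more generally whenever, for each prime $p$ with $p^2\mid k$, no $p$ independent vertices of the loop-free graph $H$ have two common neighbours. The main tool applies to all graphs: counting modulo $p^r$ is equivalent to counting, modulo $p$, the homomorphisms from partially labelled graphs to certain induced subgraphs of $H$. We also determine what it would take to remove the restriction on $H$. For each $r\geq2$, the problems $\Homs{p^r}{H}$ are, up to polynomial-time equivalence, exactly the problems of counting solutions modulo $p$ to constraint satisfaction problems over arbitrary finite domains.
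\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ assigns a vertex of $H$ to each vertex of $G$ so that adjacent vertices receive adjacent values. We write $\hom(G,H)$ for the number of such assignments. Suitable choices of $H$ make $\hom(G,H)$ count the proper $q$-colourings of $G$ or its independent sets. Our subject is the problem $\Homs{k}{H}$ of computing $\hom(G,H)\bmod k$, where $H$ and $k\geq2$ are fixed and $G$ is the input.

The complexity of this problem can depend on the exponents in the factorisation of $k$, and not just on the primes. The two trees in Figure~\ref{fig:example} both give easy problems modulo~$2$. Modulo $4$, the first gives a hard problem, whereas the second remains easy modulo every power of~$2$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[vertex/.style={fill=black,circle,inner sep=2pt}]
\node at (-0.9,0) {$H_1$:};
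\draw (0,0)--(3,0);
\foreach \x in {0,1,2,3} \node[vertex] at (\x,0) {};
\node at (5.1,0) {$H_2$:};
\draw (6,0.5)--(7,0)--(8,0)--(9,0.5);
\draw (6,-0.5)--(7,0);
\draw (8,0)--(9,-0.5);
\foreach \x/\y in {6/0.5,6/-0.5,7/0,8/0,9/0.5,9/-0.5} \node[vertex] at (\x,\y) {};
\end{tikzpicture}
\end{center}
\caption{$\Homs{4}{H_1}$ is $\nP{2}$-hard, but $\Homs{2^r}{H_2}$ is in $\FP$ for every $r$.}
\label{fig:example}
\end{figure}

For prime moduli the picture is complete. Two vertices are \emph{twins} if they have the same neighbourhood, and a graph is \emph{rectangular} if any two vertices with a common neighbour are twins. Equivalently, each component is an isolated vertex, a complete bipartite graph, or a complete graph with all loops present. These are the graphs for which exact counting is easy~\cite{DG}. Given a prime $p$, repeatedly replace $H$ by the subgraph induced by the fixed points of an automorphism of order $p$, until no such automorphism is left. Faben and Jerrum~\cite{FJ} showed that the resulting graph $H^{*p}$ is unique up to isomorphism and that $\hom(G,H)\equiv\hom(G,H^{*p})\pmod p$. They conjectured that, for $p=2$, this reduction explains all the additional easy cases. G\"obel, Goldberg and Richerby~\cite{GGR} proved the conjecture when $H^{*2}$ is \emph{square-free}, meaning that it has no loops and no $4$-cycles. It is now known in full, and for all primes.

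\begin{theorem}[Bulatov and Kazeminia~\cite{BK}]\label{thm:BK}
Let $p$ be a prime and let $H$ be a graph. If $H^{*p}$ is rectangular, then $\Homs{p}{H}$ is in $\FP$. Otherwise, it is $\nP{p}$-complete.
\end{theorem}

By the Chinese remainder theorem, this settles every square-free modulus. Higher prime powers are explicitly left open in~\cite{BK}. G\"obel, Lagodzinski and Seidel~\cite{GLS} had already shown, using a path, that the moduli $2$ and $4$ behave differently, and to our knowledge no classification modulo $4$ is known even for trees.

Our main result extends Theorem~\ref{thm:BK} to arbitrary moduli for a large class of graphs. To state it, we need a replacement for $H^{*p}$. We show in Lemma~\ref{lem:constituents} that, for each prime power $m$, there is exactly one way to write
\begin{equation}\label{eq:expansion}
\hom(G,H)\equiv\sum_F c_F\hom(G,F)\pmod m\qquad\text{for all graphs }G,
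\end{equation}
where the sum is over finitely many pairwise non-isomorphic graphs $F$ and the coefficients are integers satisfying
\begin{equation}\label{eq:range}
0\leq c_F<\frac{m}{\gcd(m,|\Aut(F)|)}\,.
\end{equation}
The graphs with $c_F\neq0$ are the \emph{constituents of $H$ modulo $m$}. They are induced subgraphs of~$H$ and can be computed from $H$ and $m$. Modulo a prime $p$, the only constituent is $H^{*p}$.

A \emph{$p$-bundle} is a set of $p$ vertices that are twins of one another. A graph is \emph{$p$-collapsible} if it can be made rectangular by a sequence of zero or more steps, each deleting a $p$-bundle of the current graph. It is \emph{$p$-narrow} if, in each of its induced subgraphs, the vertices of any $p$-bundle have at most one neighbour. For a loop-free graph, this says that no $p$ pairwise non-adjacent vertices have two common neighbours. Finally, $k_p$ denotes the largest power of $p$ that divides $k$, and $\SAT{k}$ is the problem of counting the satisfying assignments of a Boolean formula, modulo~$k$.

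\newcommand{\statemain}{Let $H$ be a graph and let $k\geq2$. Suppose that, for each prime $p$ with $p^2\mid k$, the constituents of $H$ modulo $k_p$ are $p$-narrow. Let $k'$ be the product of the primes $p\mid k$ for which some constituent of $H$ modulo $k_p$ is not $p$-collapsible. If $k'=1$, then $\Homs{k}{H}$ is in $\FP$. Otherwise, it is polynomial-time Turing equivalent to the $\nP{k'}$-complete problem $\SAT{k'}$.}
\begin{theorem}\label{thm:main}
\statemain
\end{theorem}

For prime $k$ there is no hypothesis on $H$, and the statement is Theorem~\ref{thm:BK}. The new cases are those in which $k$ is divisible by a square. Induced subgraphs of $p$-narrow graphs are $p$-narrow, so we obtain the following.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds whenever $H$ is $p$-narrow for every prime $p$ with $p^2\mid k$. In particular, it holds
\begin{enumerate}
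\item for every $k$, if $H$ is square-free or is a loop-free complete graph;
\item for every odd $k$, if $H$ is loop-free and claw-free (for example, a line graph); and
\item for every $H$, if $k$ is square-free.
\end{enumerate}
\end{corollary}

We can now explain Figure~\ref{fig:example}. If $m$ does not divide $|\Aut(H)|$, then $H$ is its own only constituent modulo $m$. This applies to $H_1$ with $m=4$, and $H_1$ is neither rectangular nor has any twins. It also applies to $H_2$ with $m=2^r\geq16$, and deleting the two pairs of leaves from $H_2$ leaves a single edge. Smaller powers of $2$ can be no harder.

Section~\ref{sec:modk} gives some background, Section~\ref{sec:beyond} outlines the proof, and Section~\ref{sec:squares} explains the role of narrowness.

\subsection{Counting modulo $k$}\label{sec:modk}

The class $\nP{k}$, introduced by Faben~\cite{Faben}, consists of the functions $f\bmod k$ with $f\in\#\mathrm{P}$. The problem $\SAT{k}$ is complete for it, and $\nP{2}$ is the function version of $\oplus\mathrm{P}$. For unrestricted counting problems, the exponent of a prime in the modulus makes no difference~\cite{BG}. This is why the hard cases of Theorem~\ref{thm:main} are described by the square-free number $k'$. For a fixed target graph, the exponent does matter. An orbit of $p$ homomorphisms under a group of automorphisms can be discarded modulo $p$, but not modulo $p^2$.

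\subsection{Going beyond prime moduli}\label{sec:beyond}

\subsubsection{Pinning}

Hardness proofs in this area pass through the problem $\PartLab{p}{F}$, in which some vertices of the input are \emph{pinned} to specified vertices of the target $F$. The pinning theorems of~\cite{GGR,GLS,BK} are for prime moduli and for targets with no automorphism of order~$p$. We prove one that applies to all prime powers and all graphs.

\begin{theorem}\label{thm:pinning}
Let $H$ be a graph and let $m$ be a power of a prime $p$. Then $\Homs{m}{H}$ is polynomial-time Turing equivalent to the collection of problems $\PartLab{p}{F}$, where $F$ ranges over the constituents of $H$ modulo $m$.
\end{theorem}

Note that the modulus drops from $m$ to $p$. The reason is that, once pinning is available, a count modulo $p^r$ can be assembled from counts modulo $p$. We do this by interpreting the quotient $(M^p-M)/p$, where $M$ is a number of homomorphisms, as a sum of polynomially many pinned counts. In the other direction, we recover the constituents one at a time, beginning with the largest.

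\subsubsection{Hardness}

A constituent may have automorphisms of order $p$, so Theorem~\ref{thm:BK} does not tell us whether its pinned problem is hard. We show that $\PartLab{p}{F}$ is hard for every graph $F$ that is not $p$-collapsible. Hence the hardness half of Theorem~\ref{thm:main} needs no assumption on $H$.

The plan of this proof is due to Bulatov and Kazeminia~\cite{BK}. One finds a subgraph that encodes independent sets (their ``thick Z-graph''), and then studies automorphisms of direct powers to show that its parts can be given non-zero weights. We carry out the plan using only the square of the target, whose automorphisms we analyse through intersections of neighbourhoods. The argument is short and does not use Theorem~\ref{thm:BK}, so it also gives another proof of that theorem. As in the bipartite case of~\cite{GGR}, a counting argument shows that the gadget exists.

\subsection{Squares}\label{sec:squares}

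Narrowness is used only in the algorithm. Modulo $p$, the vertices of a $p$-bundle cancel unless an input vertex is pinned to one of them. Such a pin confines the neighbours of that input vertex to the neighbourhood of the bundle. In a narrow graph, this is just another pin. Otherwise, it is a new unary constraint, and these constraints turn out to be very expressive.

For a finite relational structure $\calD$, let $\CSP{p}{\calD}$ be the problem of counting, modulo $p$, the assignments that satisfy a given set of constraints built from the relations of $\calD$.

\begin{theorem}\label{thm:universal}
Let $m=p^r$, where $p$ is prime and $r\geq2$. For every finite relational structure $\calD$, there is a loop-free graph $H$ such that $\Homs{m}{H}$ and $\CSP{p}{\calD}$ are polynomial-time Turing equivalent. Conversely, for every graph $H$, there is a finite relational structure $\calD$ for which this equivalence holds.
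\end{theorem}

We do not obtain a dichotomy for all pairs $(H,k)$. Theorem~\ref{thm:universal} identifies exactly what is missing: a dichotomy for all graphs modulo $p^2$ is equivalent to a dichotomy for all constraint satisfaction problems modulo $p$, and it would imply one for all graphs modulo every power of $p$. The classification of $\CSP{p}{\calD}$ is open, even for $p=2$; see~\cite{KB25,BK26} for partial results.

\subsection{Related work}

Before Theorem~\ref{thm:BK}, the modulus $2$ had been treated for trees~\cite{FJ}, cactus graphs~\cite{Cactus}, square-free graphs~\cite{GGR} and $K_4$-minor-free graphs~\cite{FGRZ}. Results for general primes appear in~\cite{GLS,KB19,LGCF}. For Boolean constraint satisfaction problems, all moduli were classified by Faben~\cite{Faben} and, with weights, by Guo, Huang, Lu and Xia~\cite{GHLX}, who also reduce prime powers to primes in that setting.

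The inversion between homomorphisms and embeddings in Section~\ref{sec:pinning} goes back to Lov\'asz~\cite{Lovasz}. That a linear combination of target graphs is as hard as its constituents was shown for exact counting by Chen, Curticapean and Dell~\cite{CCD}, and modulo a prime by Lagodzinski, G\"obel, Casel and Friedrich~\cite{LGCF}. From the latter paper we also take the passage to the bipartite double cover. Studying a direct product through an associated Cartesian product is a standard method~\cite{HIK}. Theorem~\ref{thm:universal} is in the spirit of Feder and Vardi's encodings of decision constraint satisfaction problems as digraph and retraction problems~\cite{FV}.

\subsection{Organisation}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:pinning} proves Theorem~\ref{thm:pinning}. We define hardness gadgets in Section~\ref{sec:gadgets} and prove that they exist in Section~\ref{sec:finding}. Section~\ref{sec:collapsible} classifies the pinned problems that we need. Section~\ref{sec:universal}, which is not needed for the dichotomy, proves Theorem~\ref{thm:universal}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}.

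\section{Notation}\label{sec:notation}

Throughout, $p$ is a prime and $[n]=\{1,\dots,n\}$. All reductions are polynomial-time Turing reductions. A finite collection of problems is regarded as a single problem whose input names a member of the collection and an instance of it. We often use the fact that, when a $p$-group acts on a finite set, the size of the set is congruent modulo $p$ to the number of fixed points.

\paragraph{Graphs.}
Graphs are finite and undirected and have no parallel edges. They may be empty, and both inputs and targets may have loops. (If the target is loop-free, inputs with loops have no homomorphisms and can be ignored.) The neighbourhood $N(v)$ contains $v$ exactly when $v$ has a loop. An \emph{embedding} of $F$ in $T$ is an isomorphism from $F$ to an induced subgraph of $T$. The number of embeddings is $\emb(F,T)$. It is $|\Aut(F)|$ times the number of induced copies of $F$ in $T$.

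\paragraph{Partially labelled graphs.}
Following~\cite{GGR}, a \emph{partially $F$-labelled graph} $J$ is a graph in which some vertices are pinned, each to one vertex of $F$. Homomorphisms from $J$ to $F$ must send each pinned vertex to its prescribed value, and $\hom(J,F)$ is their number.

\paragraph{Bigraphs.}
A \emph{bigraph} $B=(X,Y,E)$ has a left side $X$, a right side $Y$ disjoint from $X$, and edges $E\subseteq X\times Y$. Homomorphisms, automorphisms and pins of bigraphs must respect sides. A bigraph is \emph{reduced} if it is connected, has an edge, and has no two distinct vertices that are twins. It is \emph{trivial} if it consists of a single edge. A subset of one side is \emph{closed} if it is non-empty and is the set of common neighbours of a non-empty subset of the other side. A non-empty intersection of closed sets is closed.

\section{Partially labelled graphs and pinning}\label{sec:pinning}

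This section applies to arbitrary graphs. Its purpose is to prove Theorem~\ref{thm:pinning}, which concerns the following problem.

\begin{description}
\setlength{\itemsep}{-0.9ex}
\item \emph{Name:} $\PartLab{m}{F}$.
\item \emph{Parameters:} A graph $F$ and an integer $m\geq2$.
\item \emph{Input:} A partially $F$-labelled graph $J$.
\item \emph{Output:} $\hom(J,F)\bmod m$.
\end{description}

\subsection{Raising the modulus}

\begin{lemma}\label{lem:lift}
For every graph $F$ and every $r\geq1$, $\PartLab{p^r}{F}$ reduces to $\PartLab{p}{F}$.
\end{lemma}
\begin{proof}
Since $r$ is fixed, it suffices to reduce the modulus $p^r$ to the modulus $p^{r-1}$ when $r\geq2$. Let $J$ have unpinned vertices $v_1,\dots,v_n$ and let $M=\hom(J,F)$.

Consider the $M^p$ tuples $(\sigma_1,\dots,\sigma_p)$ of homomorphisms from $J$ to $F$. Exactly $M$ of them are constant. For $i\in[n]$ and a non-constant tuple $\bar a\in V(F)^p$, let $M_{i,\bar a}$ be the number of tuples in which all the $\sigma_j$ agree on $v_1,\dots,v_{i-1}$ and $\sigma_j(v_i)=a_j$ for each $j$. Every non-constant tuple of homomorphisms is counted by exactly one $M_{i,\bar a}$. Rotating $\bar a$ does not change $M_{i,\bar a}$ and, because $p$ is prime, each non-constant $\bar a$ has $p$ distinct rotations. If $A$ contains one representative of each class of rotations, then
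\begin{equation}\label{eq:fermat}
M=M^p-p\sum_{i\in[n]}\sum_{\bar a\in A}M_{i,\bar a}\,.
\end{equation}

Each $M_{i,\bar a}$ is the number of homomorphisms from a partially labelled graph: take $p$ copies of~$J$, glue them along $v_1,\dots,v_{i-1}$ and along the pinned vertices, and pin the $j$th copy of $v_i$ to $a_j$. Thus, $O(n)$ oracle calls give us $M$ and all the $M_{i,\bar a}$ modulo $p^{r-1}$. By the binomial theorem, $M\bmod p^{r-1}$ determines $M^p\bmod p^r$. So we know the right-hand side of~\eqref{eq:fermat} modulo $p^r$.
\end{proof}

\subsection{Constituents}

We first express the requirement that part of the input be embedded as a combination of ordinary homomorphism counts.

\begin{lemma}\label{lem:incl-excl}
Let $F$ be a graph and let $G$ be a graph with distinct vertices $x_u$, for $u\in V(F)$. For any graph $T$, let $\Phi(T)$ be the number of homomorphisms $\sigma\colon G\to T$ such that $u\mapsto\sigma(x_u)$ is an embedding of $F$ in $T$. There are graphs $G_1,\dots,G_t$ and signs $\varepsilon_1,\dots,\varepsilon_t$ such that
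\[
\Phi(T)=\sum_{i\in[t]}\varepsilon_i\hom(G_i,T)\qquad\text{for every }T.
\]
For fixed $F$, they can be computed from $G$ in polynomial time.
\end{lemma}
\begin{proof}
Add the edge $x_ux_v$ to $G$ for each edge $uv$ of $F$. We must count the homomorphisms for which none of the following events occurs:
\begin{itemize}
\item $\sigma(x_u)=\sigma(x_v)$, where $u\neq v$;
\item $\sigma(x_u)$ is adjacent to $\sigma(x_v)$, where $u$ and $v$ are non-adjacent in $F$ (possibly $u=v$).
\end{itemize}
Any given set of these events can be enforced by identifying vertices and adding edges. The number of events depends only on $F$, so the result follows by inclusion--exclusion.
\end{proof}

\begin{lemma}\label{lem:constituents}
For each graph $H$ and prime power $m$, there is a unique finitely supported family of integers $c_F$, indexed by isomorphism classes of graphs, that satisfies \eqref{eq:expansion} and~\eqref{eq:range}. It is computable from $H$ and $m$, and has the following properties.
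\begin{enumerate}
\item Every constituent is isomorphic to an induced subgraph of $H$.
\item If $F$ has the greatest number of vertices among the graphs with $m\nmid\emb(F,H)$, then $F$ is a constituent, and no constituent has more vertices.
\item If $m=p$, the only constituent is $H^{*p}$, which has no $p$-bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that \eqref{eq:expansion} is equivalent to
\begin{equation}\label{eq:emb}
\emb(F,H)\equiv\sum_{F'}c_{F'}\,\emb(F,F')\pmod m\qquad\text{for all graphs }F.
\end{equation}
Lemma~\ref{lem:incl-excl} with $G=F$ and $x_u=u$ writes $\emb(F,\cdot)$ as an integer combination of functions $\hom(G_i,\cdot)$, so \eqref{eq:expansion} implies~\eqref{eq:emb}. Conversely, a homomorphism from $G$ to any graph $T$ factors uniquely as the quotient map of a partition $\theta$ of $V(G)$, followed by an embedding of a graph $F$ whose vertices are the blocks of $\theta$. Hence $\hom(G,T)=\sum_{(\theta,F)}\emb(F,T)$, where the sum is over the pairs for which the quotient map is a homomorphism from $G$ to $F$. These pairs do not depend on $T$, so \eqref{eq:emb} implies~\eqref{eq:expansion}.

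Now $\emb(F,F')=0$ unless $F'\cong F$ or $F'$ has more vertices than $F$. So \eqref{eq:emb} says that
\begin{equation}\label{eq:triangular}
c_F\,|\Aut(F)|\equiv\emb(F,H)-\sum_{|V(F')|>|V(F)|}c_{F'}\,\emb(F,F')\pmod m.
\end{equation}
The right-hand side is an integer multiple of $|\Aut(F)|$. Therefore, given the coefficients of the larger graphs, \eqref{eq:triangular} has exactly one solution $c_F$ in the range~\eqref{eq:range}. Descending induction on $|V(F)|$ now gives uniqueness. It also gives existence and computability, starting from $c_F=0$ for graphs larger than $H$.

The same induction proves parts 1 and 2. If $F$ does not embed in $H$, then it embeds in no larger constituent, so the right-hand side of~\eqref{eq:triangular} is zero and $c_F=0$. If $m$ divides $\emb(F',H)$ for all $F'$ larger than $F$, then all their coefficients vanish, and $c_F=0$ exactly when $m\mid\emb(F,H)$.

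For part 3, an automorphism of order $p$ acts on the homomorphisms to a graph, and it fixes just those whose image consists of fixed points. So $\hom(G,H)\equiv\hom(G,H^{*p})\pmod p$ for all~$G$. By Cauchy's theorem, $p\nmid|\Aut(H^{*p})|$, so the coefficient $1$ lies in the range~\eqref{eq:range} and uniqueness applies. Finally, permuting a $p$-bundle cyclically would give an automorphism of order $p$.
\end{proof}

\subsection{Pinning}

\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
Given oracles for the problems $\PartLab{p}{F}$, Lemma~\ref{lem:lift} allows us to evaluate every term of~\eqref{eq:expansion} modulo $m$. This is one direction.

For the other, we show that $\PartLab{p}{F}$ reduces to $\Homs{m}{H}$ for each constituent $F$, by descending induction on $|V(F)|$. Let $J$ be an instance. By identifying vertices that are pinned to the same value and adding isolated pinned vertices, we may assume that exactly one vertex $x_u$ is pinned to each $u\in V(F)$. Let $G$ be the underlying graph of $J$, and take $\Phi$ and $G_1,\dots,G_t$ from Lemma~\ref{lem:incl-excl}. Applying \eqref{eq:expansion} to each $G_i$ gives
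\begin{equation}\label{eq:phi}
\Phi(H)\equiv\sum_{F'}c_{F'}\,\Phi(F')\pmod m.
\end{equation}

We can compute $\Phi(H)\bmod m$ with the oracle. If a constituent $F'$ has more vertices than~$F$, we can compute $\Phi(F')\bmod m$ by the inductive hypothesis and Lemma~\ref{lem:lift}. If $F'\not\cong F$ has at most as many vertices as $F$, then $\Phi(F')=0$. The embeddings of $F$ in itself are its automorphisms, so $\Phi(F)=|\Aut(F)|\hom(J,F)$. Thus, \eqref{eq:phi} gives us
\[
c_F\,|\Aut(F)|\,\hom(J,F)\bmod m.
\]
Since $c_F\neq0$, \eqref{eq:range} shows that $m$ does not divide $c_F|\Aut(F)|$. As $m$ is a power of $p$, the displayed residue determines $\hom(J,F)\bmod p$.
\end{proof}

\section{Hardness gadgets}\label{sec:gadgets}

By Theorem~\ref{thm:pinning}, we may now work modulo $p$ and use pins freely. It is convenient to replace the target by a bigraph and to record twins as weights.

\subsection{Weighted bigraphs}

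A \emph{weighted bigraph} is a bigraph $B$ with an integer $w(u)\not\equiv0\pmod p$ for each vertex $u$. For a partially $B$-labelled bigraph $J$, let
\[
Z_B(J)=\sum_{\sigma\colon J\to B}\ \prod_{v\text{ unpinned}}w(\sigma(v)).
\]
If $y$ is an unpinned vertex of $J$, then $Z_B(J,y\to S)$ denotes the same sum, restricted to the homomorphisms with $\sigma(y)\in S$.

\begin{lemma}\label{lem:bigraph}
Let $F$ be a graph that is not rectangular and has no $p$-bundle. There is a non-trivial reduced weighted bigraph $B$ such that computing $Z_B$ modulo $p$ reduces to $\PartLab{p}{F}$.
\end{lemma}
\begin{proof}
Let each side of $B^+$ be a copy of the set of twin classes of $F$. Join a class on the left to a class on the right if their members are adjacent in $F$. Weight each class by its size, which is less than $p$. Then $Z_{B^+}(J)=\hom(J',F)$, where $J'$ is obtained from $J$ by forgetting the sides and replacing each pin by a pin to a representative of its class.

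Distinct vertices on the same side of $B^+$ have distinct neighbourhoods. Since $F$ is not rectangular, some vertex of $B^+$ has two neighbours. Its component $B$ is reduced and non-trivial.

It remains to compute $Z_B$ from $Z_{B^+}$. Both are multiplicative over components of the input, so let $J$ be connected and partially $B$-labelled. If $J$ has a pinned vertex, then $Z_B(J)=Z_{B^+}(J)$. Otherwise, choose a vertex of $J$, pin it in turn to each vertex $u$ on the appropriate side of $B$, and add up the results with weights $w(u)$.
\end{proof}

\subsection{$\nP{p}$-hardness}

We reduce from the following problem. For a bigraph $G=(V_L,V_R,E)$, let
\[
\mathrm{IS}_{\alpha,\beta}(G)=\sum_{S}\alpha^{|S\cap V_L|}\beta^{|S\cap V_R|},
\]
where the sum is over the independent sets $S$ of $G$.

\begin{theorem}[G\"obel, Lagodzinski and Seidel~\cite{GLS}]\label{thm:BIS}
For every prime $p$ and all non-zero $\alpha,\beta\in\mathbb{Z}_p$, computing $\mathrm{IS}_{\alpha,\beta}(G)$ modulo $p$ is $\nP{p}$-complete.
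\end{theorem}

\begin{definition}\label{def:gadget}
A \emph{hardness gadget} for a weighted bigraph $B=(X,Y,E)$ consists of disjoint sets $L_0,L_1\subseteq X$, disjoint sets $R_0,R_1\subseteq Y$, a partially $B$-labelled bigraph $J_L$ with an unpinned left vertex $y$, and a partially $B$-labelled bigraph $J_R$ with an unpinned right vertex $z$, such that the following hold.
\begin{enumerate}
\item The sets $L=L_0\cup L_1$ and $R=R_0\cup R_1$ are closed.
\item Vertices $a\in L$ and $b\in R$ are non-adjacent if and only if $a\in L_0$ and $b\in R_0$.
\item For $i\in\{0,1\}$, the numbers $\lambda_i=Z_B(J_L,y\to L_i)$ and $\rho_i=Z_B(J_R,z\to R_i)$ are non-zero modulo $p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gadget-hard}
If $B$ has a hardness gadget, then computing $Z_B$ modulo $p$ is $\nP{p}$-hard.
\end{lemma}
\begin{proof}
Given a bigraph $G=(V_L,V_R,E)$, we build $J$ from $G$ as follows. The closed set $L$ is the set of common neighbours of some $W\subseteq Y$. For each $b\in W$, add a vertex pinned to $b$ and join it to all of $V_L$. This confines $V_L$ to $L$. Confine $V_R$ to $R$ in the same way. Then attach a new copy of $J_L$ to each vertex of $V_L$ by identifying that vertex with $y$, and similarly attach a copy of $J_R$ to each vertex of $V_R$.

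Group the homomorphisms from $J$ to $B$ by the set $S$ of vertices of $G$ that they send into $L_0\cup R_0$. By property 2, the edges of $G$ are respected exactly when $S$ is independent. Hence
\[
Z_B(J)\equiv\lambda_1^{|V_L|}\rho_1^{|V_R|}\,\mathrm{IS}_{\alpha,\beta}(G)\pmod p,
\]
where $\alpha=\lambda_0/\lambda_1$ and $\beta=\rho_0/\rho_1$ in $\mathbb{Z}_p$. The result follows from property 3 and Theorem~\ref{thm:BIS}.
\end{proof}

\section{Finding hardness gadgets}\label{sec:finding}

We devote this section to the following theorem.

\begin{theorem}\label{thm:gadget-exists}
Every non-trivial reduced weighted bigraph has a hardness gadget.
\end{theorem}

Properties 1 and 2 of Definition~\ref{def:gadget} are easy to arrange. The difficulty is to make $\lambda_0$ and $\lambda_1$ non-zero at the same time. Their product counts homomorphisms to $B\times B$, so we will need to understand the automorphisms of this square.

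\subsection{Products and closed sets}

The \emph{product} of bigraphs $(X,Y,E)$ and $(X',Y',E')$ has sides $X\times X'$ and $Y\times Y'$. Two of its vertices are adjacent if they are adjacent in both coordinates. A product is reduced if and only if both factors are. Indeed, twins or disconnectedness in a factor carry over to the product. In the other direction, neighbourhoods in the product are products of non-empty neighbourhoods, and walks in the two factors can be padded to equal length by retracing an edge.

The common neighbours of a set $W$ in a product are the pairs whose coordinates are common neighbours of the corresponding projections of $W$. So the closed sets of a product are exactly the products of closed sets.

A non-trivial reduced bigraph is \emph{prime} if, whenever it is isomorphic to a product of two bigraphs, one of them is trivial. By induction on the number of edges, every non-trivial reduced bigraph is a product of primes. For the rest of the section, fix the weighted bigraph $B$ and a factorisation
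\[
B=B_1\times\dots\times B_n
\]
into primes $B_i=(X_i,Y_i,E_i)$. We write vertices of $B$ as $u=(u_1,\dots,u_n)$. The weights need not respect the factorisation.

\begin{lemma}\label{lem:Z}
There are non-empty sets $L_0,L_1,R_0,R_1$ with properties 1 and 2 of Definition~\ref{def:gadget}, such that the vertices of $L$ differ only in their first coordinate, as do the vertices of $R$.
\end{lemma}
\begin{proof}
We first work in $B_1$. Call a pair of closed sets $L\subseteq X_1$ and $R\subseteq Y_1$ a \emph{candidate} if some vertex of $L$ is adjacent to all of $R$, some vertex of $R$ is adjacent to all of $L$, and $L\times R\not\subseteq E_1$. Since $B_1$ is reduced and non-trivial, it is connected but not complete bipartite. So it has a path $a\,b'a'b$ with $a\in X_1$ and with $a$ and $b$ non-adjacent, and $(N(b'),N(a'))$ is a candidate.

Choose a candidate with $|L|+|R|$ as small as possible. Let $L_1$ be the set of vertices of $L$ that are adjacent to all of $R$, and let $L_0=L\setminus L_1$. Define $R_1$ and $R_0$ symmetrically. All four sets are non-empty. Suppose that some $a\in L_0$ is adjacent to some $b\in R_0$. Then $R\cap N(a)$ is a closed proper subset of $R$ that contains $R_1$ and $b$. Since $b$ has a non-neighbour in $L$, the pair $(L,R\cap N(a))$ is a smaller candidate, which is a contradiction. This establishes properties 1 and~2 in $B_1$.

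For each $i\geq2$, choose an edge $(a_i,b_i)$ of $B_i$ with the greatest sum of degrees. A common neighbour $a\neq a_i$ of $N(a_i)$ would be adjacent to $b_i$ and, not being a twin of $a_i$, would have greater degree than $a_i$. So $\{a_i\}$ is closed, and likewise $\{b_i\}$. Now append the coordinates $a_2,\dots,a_n$ to each vertex of $L$, and $b_2,\dots,b_n$ to each vertex of $R$.
\end{proof}

\subsection{Automorphisms of the square}

For $I\subseteq[n]$, let $K_I$ be the subgraph of $B\times B$ induced by the pairs $(u,v)$ with $u_i=v_i$ for all $i\notin I$. It is the product of two copies of $B_i$ for each $i\in I$ and one copy for each $i\notin I$, so it is reduced. It contains all the \emph{diagonal} vertices $(u,u)$. For $S\subseteq[n]$, let $\pi_S$ be the automorphism of $B\times B$ that exchanges $u_i$ with $v_i$ for every $i\in S$.

We will show that the maps $\pi_S$ account for all automorphisms of $K_I$ that fix the diagonal. We use the corresponding fact about Cartesian products of graphs. In such a product, two tuples are adjacent if they are adjacent in one coordinate and equal in the others. A connected simple graph with at least two vertices is \emph{Cartesian-prime} if it is not the Cartesian product of two such graphs. Every connected simple graph with at least two vertices is a Cartesian product of Cartesian-prime graphs.

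\begin{theorem}[see {\cite[Chapter 6]{HIK}}]\label{thm:cartesian}
Every automorphism of a Cartesian product of Cartesian-prime graphs $\Delta_1,\dots,\Delta_t$ has the form
\[
(z_1,\dots,z_t)\mapsto\big(f_1(z_{\tau(1)}),\dots,f_t(z_{\tau(t)})\big),
\]
where $\tau$ is a permutation of $[t]$ and each $f_j$ is an isomorphism from $\Delta_{\tau(j)}$ to $\Delta_j$.
\end{theorem}

For a reduced bigraph $C$, order the closed subsets of its left side by inclusion, and let $\Delta(C)$ be the undirected Hasse diagram of this order. For a left vertex $a$, let $\iota(a)$ be the set of common neighbours of $N(a)$. For a right vertex $b$, let $\iota(b)=N(b)$. We need three observations.
\begin{itemize}
\item The map $\iota$ is injective on each side, because $C$ has no twins. In particular, $\Delta(C)$ has at least two vertices if $C$ is non-trivial.
\item $\Delta(C)$ is connected. This is because $C$ is connected, $\iota(a)\subseteq\iota(b)$ for each edge $(a,b)$, and every closed set contains $\iota(a)$ for each of its members $a$.
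\item $\Delta(C\times C')$ is the Cartesian product of $\Delta(C)$ and $\Delta(C')$, and $\iota$ acts coordinatewise. This follows from the description of the closed sets of a product.
\end{itemize}

\begin{lemma}\label{lem:automorphisms}
The automorphisms of $K_I$ that fix every diagonal vertex are the restrictions of the maps $\pi_S$ with $S\subseteq I$. These $2^{|I|}$ restrictions are distinct.
\end{lemma}
\begin{proof}
The maps $\pi_S$ with $S\subseteq I$ preserve $K_I$ and fix the diagonal. They are distinct on $K_I$ because each $B_i$ has two vertices on some side. Conversely, let $\varphi$ be an automorphism of $K_I$ that fixes the diagonal. It permutes the closed sets, so it induces an automorphism $\hat\varphi$ of $\Delta(K_I)$ with $\hat\varphi\circ\iota=\iota\circ\varphi$.

Call a vertex of $\Delta(K_I)$ \emph{symmetric} if, for each $i\in I$, its two coordinates in $\Delta(B_i)$ are equal. Such a vertex is given by one closed set $U_i\subseteq X_i$ for each $i\in[n]$. If $U_i$ is the set of common neighbours of $W_i$, then the symmetric vertex is the set of common neighbours in $K_I$ of $\{(b,b)\mid b\in W_1\times\dots\times W_n\}$. Hence $\hat\varphi$ fixes every symmetric vertex.

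Write each $\Delta(B_i)$ as a Cartesian product of Cartesian-prime graphs $\Delta_{i,j}$. Then $\Delta(K_I)$ is the Cartesian product of two copies of each $\Delta_{i,j}$ with $i\in I$ and one copy of each $\Delta_{i,j}$ with $i\notin I$. By Theorem~\ref{thm:cartesian}, $\hat\varphi$ permutes these coordinates and applies a bijection to each. For symmetric vertices, the values belonging to different pairs $(i,j)$ vary independently, and each has at least two possibilities. Since these vertices are fixed, a coordinate belonging to $(i,j)$ must be sent to one belonging to $(i,j)$, and every bijection must be the identity. So $\hat\varphi$ exchanges the two copies of some of the $\Delta_{i,j}$, and does nothing else. In particular, $\varphi$ does not change the coordinates in $B_i$ for $i\notin I$.

Now fix $i\in I$. Write the vertex set of $\Delta(B_i)$ as $P'\times P''$, where $P'$ collects the factors that are exchanged and $P''$ collects the rest. (An empty product is a single point.) Use $\iota$ to regard each of $X_i$ and $Y_i$ as a subset of $P'\times P''$. The action of $\varphi$ on the two coordinates in $B_i$ is
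\begin{equation}\label{eq:mix}
\big((u',u''),(v',v'')\big)\mapsto\big((v',u''),(u',v'')\big).
\end{equation}
Any two members of $X_i$ occur as these two coordinates of a vertex of $K_I$. So $X_i$ is closed under the exchange~\eqref{eq:mix}, which means that $X_i=X'\times X''$ for some $X'\subseteq P'$ and $X''\subseteq P''$. Similarly, $Y_i=Y'\times Y''$. Any two edges of $B_i$ occur as the two coordinates of an edge of $K_I$, and $\varphi$ preserves edges. So, in the same way, $E_i$ is the product of a set $E'\subseteq X'\times Y'$ and a set $E''\subseteq X''\times Y''$.

Thus $B_i\cong(X',Y',E')\times(X'',Y'',E'')$. Since $B_i$ is prime, one of these factors is trivial. If it is the first, then \eqref{eq:mix} leaves the two coordinates unchanged on all vertices of $K_I$. If it is the second, then \eqref{eq:mix} exchanges them. This holds for each $i\in I$, so $\varphi$ is the restriction of some $\pi_S$.
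\end{proof}

\subsection{Non-zero weights}

\begin{proof}[Proof of Theorem~\ref{thm:gadget-exists}]
Take $L_0,L_1,R_0,R_1$ from Lemma~\ref{lem:Z}. We find $(J_L,y)$. The argument for $(J_R,z)$ is the same with the sides exchanged.

Let $I=[n]$ if $p$ is odd, let $I=\{1\}$ if $p=2$, and put $K=K_I$. Give the vertex $(u,v)$ of $B\times B$ the weight $w(u)w(v)$. For any partially $B$-labelled bigraph $J$ with an unpinned left vertex $y$, let
\[
Q(J)=Z_B(J,y\to L_0)\,Z_B(J,y\to L_1).
\]
This is the total weight of the homomorphisms $\psi\colon J\to B\times B$ with $\psi(y)\in L_0\times L_1$, where a pin to $u$ is read as a pin to $(u,u)$.

Modulo $p$, we may restrict this sum to the homomorphisms whose image lies in $K$. For odd~$p$, there is nothing to prove. For $p=2$, all weights are odd. The maps $\pi_S$ with $1\notin S$ form a $2$-group, which fixes the diagonal pointwise and, by Lemma~\ref{lem:Z}, fixes $L_0\times L_1$ pointwise. So this group acts on the homomorphisms being counted, and the fixed points of the action are those with image in $K$.

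Choose $y\in L_0\times L_1$, which is a non-diagonal vertex of $K$. A \emph{non-edge} of $K$ is a non-adjacent pair consisting of a left vertex and a right vertex. For each set $A$ of non-edges, let $J_A$ be obtained from $K$ by adding the members of $A$ as edges and pinning each diagonal vertex $(u,u)$ to $u$. By inclusion--exclusion, $\sum_A(-1)^{|A|}Q(J_A)$ is congruent modulo $p$ to the total weight of the homomorphisms $\psi\colon K\to K$ that fix the diagonal, send $y$ into $L_0\times L_1$, and send non-edges to non-edges.

Two vertices with the same image under such a map $\psi$ are twins. As $K$ is reduced, $\psi$ is injective, so it is an automorphism. By Lemma~\ref{lem:automorphisms}, $\psi=\pi_S$ for some $S\subseteq I$. Now $\pi_S(y)=y$ if $1\notin S$, and $\pi_S(y)\in L_1\times L_0$ if $1\in S$. So there are exactly $2^{|I|-1}$ maps $\psi$. Each permutes the non-diagonal vertices of $K$, so each has weight $\omega$, the product of the weights of those vertices. Therefore,
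\[
\sum_A(-1)^{|A|}Q(J_A)\equiv2^{|I|-1}\omega\not\equiv0\pmod p,
\]
where we have used $|I|=1$ in the case $p=2$. It follows that $Q(J_A)\not\equiv0\pmod p$ for some $A$, and we take $J_L=J_A$.
\end{proof}

\section{Collapsible graphs}\label{sec:collapsible}

We can now classify the pinned problems that arise in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:bundle}
Let $T$ be a $p$-bundle of $F$, and let $J$ be a partially $F$-labelled graph with no vertex pinned into $T$. Then $\hom(J,F)\equiv\hom(J,F-T)\pmod p$.
\end{lemma}
\begin{proof}
A cyclic permutation of $T$ is an automorphism of $F$ of order $p$. It acts on the homomorphisms from $J$ to $F$, and fixes exactly those that avoid $T$.
\end{proof}

\begin{theorem}\label{thm:pinned}
Let $F$ be a graph.
\begin{enumerate}
\item If $F$ is not $p$-collapsible, then $\PartLab{p}{F}$ is $\nP{p}$-complete.
\item If $F$ is $p$-collapsible, and either is $p$-narrow or has no $p$-bundle, then $\PartLab{p}{F}$ is in $\FP$.
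\end{enumerate}
\end{theorem}
\begin{proof}
For part 1, membership in $\nP{p}$ is clear. Delete $p$-bundles from $F$ until none remains. The resulting graph $F^\circ$ is not rectangular, so $\PartLab{p}{F^\circ}$ is $\nP{p}$-hard by Lemma~\ref{lem:bigraph}, Theorem~\ref{thm:gadget-exists} and Lemma~\ref{lem:gadget-hard}. By repeated use of Lemma~\ref{lem:bundle}, it reduces to $\PartLab{p}{F}$.

For part 2, suppose first that $F$ is rectangular. We may assume that the input $J$ is connected and has an edge, and count the homomorphisms to each component of $F$ separately. A complete graph with all loops imposes no condition on the unpinned vertices. For a complete bipartite component, there are at most two ways to assign the vertices of $J$ to its sides, after which the unpinned vertices can again be mapped independently. So $\hom(J,F)$ can be computed exactly. This covers collapsible graphs with no $p$-bundle.

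Now let $F$ be $p$-narrow and let $T$ be a $p$-bundle of $F$. It suffices to reduce $\PartLab{p}{F}$ to $\PartLab{p}{(F-T)}$, since $F-T$ is again $p$-narrow and we can follow a sequence of deletions that ends in a rectangular graph. The common neighbourhood $U$ of the vertices of $T$ has at most one element. It is disjoint from $T$, because a member of $T\cap U$ would be adjacent to all $p\geq2$ vertices of $T$.

Suppose that a vertex $v$ of $J$ is pinned into $T$. If $v$ has a neighbour and $U$ is empty, there are no homomorphisms. If $U=\{b\}$, pin every neighbour of $v$ to $b$, returning $0$ if one of them (possibly $v$ itself) is already pinned elsewhere. All constraints on $v$ are now satisfied, so we can delete it without changing the count. No new pins into $T$ are created. Once all such vertices have been removed, Lemma~\ref{lem:bundle} applies.
\end{proof}

\section{Graphs with squares}\label{sec:universal}

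In this section we prove Theorem~\ref{thm:universal}. The idea is that, when $m=p^r$ with $r\geq2$, a class of $p^{r-1}$ twins can usefully receive only one vertex of the input. We make that vertex the centre of a breadth-first search, and use distances from it to give the other vertices different roles.

\subsection{Local rules}

We first show that homomorphisms to a graph can enforce any rule that depends on the label of a vertex and the set of labels of its neighbours.

\begin{lemma}\label{lem:rules}
Let $\Lambda$ be a finite set and let $W\colon\Lambda\times2^\Lambda\to\mathbb{Z}$ satisfy $W(\lambda,S)=0$ whenever $\lambda\in S$. For every $m\geq2$, there is a loop-free graph $H$ such that, for all graphs $G$,
\[
\hom(G,H)\equiv\sum_{\gamma\colon V(G)\to\Lambda}\ \prod_{v\in V(G)}W\big(\gamma(v),\gamma(N(v))\big)\pmod m.
\]
\end{lemma}
\begin{proof}
For $\lambda\in\Lambda$ and $A\subseteq\Lambda$, let $n(\lambda,A)$ be the least non-negative residue modulo $m$ of $\sum_{S\supseteq A}(-1)^{|S\setminus A|}W(\lambda,S)$. This is zero if $\lambda\in A$. By M\"obius inversion,
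\[
\sum_{A\supseteq S}n(\lambda,A)\equiv W(\lambda,S)\pmod m.
\]
Let $H$ have $n(\lambda,A)$ vertices of each type $(\lambda,A)$. Join vertices of types $(\lambda,A)$ and $(\lambda',A')$ when $\lambda'\in A$ and $\lambda\in A'$. There are no loops. To specify a homomorphism from $G$ to $H$, we choose the first component $\gamma(v)$ of the type of the image of each vertex $v$. Then, independently for each~$v$, we choose a vertex of some type $(\gamma(v),A)$ with $A\supseteq\gamma(N(v))$. The formula follows.
\end{proof}

\subsection{Encoding constraints}

Let $\calD$ have domain $D$. We rewrite $\CSP{p}{\calD}$ as a problem about vertex-coloured graphs. There is a \emph{variable} colour, a colour for each relation $R$, a colour $(R,j)$ for each argument position $j$ of $R$, and a \emph{dummy} colour. Number the colours $1,\dots,s$, with the dummy colour last.

Give the colours $c$ pairwise disjoint sets of values $D_c$. The variable colour and each colour $(R,j)$ get a copy of $D$, the colour $R$ gets the set of tuples in $R$, and the dummy colour gets a single value. A tuple $\bar a\in R$ is \emph{compatible} with the copy of $a_j$ in $D_{(R,j)}$. Each value in $D_{(R,j)}$ is compatible with the corresponding value of the variable colour. Compatibility is symmetric and there are no other compatible pairs. For a graph $G$ with a map $\chi\colon V(G)\to[s]$, let $\Psi(G,\chi)$ be the number of ways to give each vertex $v$ a value in $D_{\chi(v)}$ so that adjacent vertices have compatible values.

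\begin{lemma}\label{lem:coloured}
Computing $\Psi$ modulo $p$ is equivalent to $\CSP{p}{\calD}$.
\end{lemma}
\begin{proof}
Given an instance of $\CSP{p}{\calD}$, create a vertex of the variable colour for each variable. For each constraint $R(x_1,\dots,x_t)$, create a vertex of colour $R$ and join it to each $x_j$ through a new vertex of colour $(R,j)$. Then $\Psi$ is the number of satisfying assignments.

Conversely, $\Psi(G,\chi)=0$ unless every edge joins a colour $(R,j)$ to the colour $R$ or to the variable colour. If this condition holds, discard the dummy vertices, which are isolated. Replace each vertex of colour $R$ by a tuple of new variables constrained by $R$, and regard each other vertex as a variable. Every edge now asserts that two variables are equal, so we identify them. The resulting instance has $\Psi(G,\chi)$ satisfying assignments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
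Let $\calD$ be given. We apply Lemma~\ref{lem:rules} with labels $(\ell,h,d)$, where $0\leq\ell\leq h\leq s$, where $d\in D_h$ if $\ell=1$, and where $d$ is a fixed blank symbol otherwise. A label $(\ell,h,d)$ and a set $S$ of labels are \emph{consistent} if the following rules hold.
\begin{enumerate}
\item For each $(\ell',h',d')\in S$, either $|\ell-\ell'|=1$, or $\ell=\ell'=1$ and $d$ is compatible with $d'$.
\item If $\ell>0$, some member of $S$ has first component $\ell-1$.
\item $h$ is the maximum of $\ell$ and the second components of those members of $S$ whose first component is $\ell+1$.
\end{enumerate}
Let $W$ be $0$ on inconsistent pairs. On consistent pairs, let it be $p^{r-1}$ if $\ell=0$, and $1$ otherwise. No value is compatible with itself, so rule 1 gives the hypothesis of Lemma~\ref{lem:rules}. Let $H$ be the resulting graph.

Consider a labelling of a non-empty graph $G$ that is consistent at every vertex. By rule~2, some vertex has $\ell=0$. If two do, the weight of the labelling is divisible by $p^{2r-2}$, and hence by~$m$. So we may suppose that there is exactly one such vertex, $x$. Rule 2 gives $\dist(x,v)\leq\ell(v)$ for all $v$, and rule 1 gives the reverse inequality. Thus $\ell(v)=\dist(x,v)$. It follows that $x$ is \emph{admissible}, by which we mean that every vertex is within distance $s$ of $x$, and that any edge whose ends are equally far from $x$ has both ends at distance $1$.

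For each admissible $x$, these values of $\ell$ satisfy rule 2, and rule 3 determines $h$ uniquely, working inwards from the most distant vertices. Let $G_x$ be the subgraph induced by the vertices at distance $1$ from $x$, and let $\chi_x$ be the restriction of $h$ to $G_x$. All that remains is to choose the values $d$ on $G_x$, subject to rule 1. Therefore,
\begin{equation}\label{eq:universal}
\hom(G,H)\equiv p^{r-1}\sum_{x\text{ admissible}}\Psi(G_x,\chi_x)\pmod m.
\end{equation}
With Lemma~\ref{lem:coloured}, this reduces $\Homs{m}{H}$ to $\CSP{p}{\calD}$.

For the opposite reduction, let $(G',\chi)$ be a coloured graph. Form $G$ by adding a vertex $x$ adjacent to all of $G'$, attaching a path with $\chi(v)-1$ edges to each vertex $v$ of $G'$, and attaching two paths with $s$ edges each to $x$. Then $x$ is admissible. Every other vertex is at distance greater than $s$ from the end of one of the two long paths, so is not admissible. The coloured graph $(G_x,\chi_x)$ is $(G',\chi)$ together with two isolated dummy vertices. So \eqref{eq:universal} becomes $\hom(G,H)\equiv p^{r-1}\Psi(G',\chi)\pmod m$, which determines $\Psi(G',\chi)\bmod p$.

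It remains to prove the converse statement of the theorem. Let $H$ have constituents $F_1,\dots,F_t$ modulo $m$. Let the domain of $\calD$ be the disjoint union of their vertex sets. For each $i$, include as relations the set $V(F_i)$, the adjacency relation of $F_i$, and all singleton subsets of $V(F_i)$. Every partially $F_i$-labelled graph can be written as an instance of $\CSP{p}{\calD}$. Conversely, the number of solutions of an instance is a product over its connected components. An unconstrained variable contributes the size of the domain. A component that uses relations from two different graphs $F_i$, or that puts two different singletons on one variable, has no solutions. Any other component is a partially $F_i$-labelled graph for some $i$. So $\CSP{p}{\calD}$ is equivalent to the collection of problems $\PartLab{p}{F_i}$, and Theorem~\ref{thm:pinning} completes the proof.
\end{proof}

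\section{Main theorem}\label{sec:main}

We restate the dichotomy and deduce it from Theorems~\ref{thm:pinning} and~\ref{thm:pinned}.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{\statemain}

\begin{proof}
By the Chinese remainder theorem, $\Homs{k}{H}$ is equivalent to the collection of problems $\Homs{k_p}{H}$, for the primes $p\mid k$. By Theorem~\ref{thm:pinning}, each of these is equivalent to the collection of problems $\PartLab{p}{F}$, where $F$ is a constituent of $H$ modulo $k_p$.

Suppose that $p\mid k'$. All these problems are in $\nP{p}$ and, by Theorem~\ref{thm:pinned}(1), at least one is $\nP{p}$-complete. So $\Homs{k_p}{H}$ is equivalent to $\SAT{p}$. This step makes no use of narrowness.

Suppose that $p\nmid k'$, so every constituent is $p$-collapsible. If $k_p=p$, the only constituent has no $p$-bundle, by Lemma~\ref{lem:constituents}(3). If $k_p>p$, every constituent is $p$-narrow, by hypothesis. In both cases, Theorem~\ref{thm:pinned}(2) shows that $\Homs{k_p}{H}$ is in $\FP$.

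Thus, if $k'=1$, the whole problem is in $\FP$. Otherwise, it is equivalent to the collection of problems $\SAT{p}$ for $p\mid k'$, and hence to $\SAT{k'}$.
\end{proof}

The number $k'$ can be computed from $H$ and $k$, since the constituents are computable and collapsibility can be tested by exhaustive search. Often Lemma~\ref{lem:constituents}(2) is all that is needed, as in the following example.

\begin{corollary}
Let $q\geq1$ and $k\geq2$. Counting proper $q$-colourings modulo $k$ is in $\FP$ if $k$ divides $q(q-1)(q-2)$. Otherwise, it is equivalent to $\SAT{k'}$, where $k'$ is the product of the primes $p\mid k$ such that $k_p$ does not divide $q(q-1)(q-2)$.
\end{corollary}
\begin{proof}
The constituents of the $q$-clique are cliques, so they are $p$-narrow. A clique has no twins, so it is $p$-collapsible exactly when it is rectangular, that is, when it has at most two vertices. The $j$-clique has $q(q-1)\cdots(q-j+1)$ embeddings in the $q$-clique. By Lemma~\ref{lem:constituents}(2), there is a constituent modulo $k_p$ with at least three vertices if and only if $k_p\nmid q(q-1)(q-2)$. Now apply Theorem~\ref{thm:main}.
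\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~Beigel and J.~Gill. Counting classes: thresholds, parity, mods, and fewness. \emph{Theoret. Comput. Sci.}, 103:3--23, 1992.

\bibitem{BK} A.~A. Bulatov and A.~Kazeminia. Complexity classification of counting graph homomorphisms modulo a prime number. In \emph{Proc. STOC 2022}, pages 1024--1037. arXiv:2106.04086.

\bibitem{BK26} A.~A. Bulatov and A.~Kazeminia. Modular counting over 3-element and conservative domains. In \emph{Proc. STACS 2026}. arXiv:2510.09950.

\bibitem{CCD} H.~Chen, R.~Curticapean and H.~Dell. The exponential-time complexity of counting (quantum) graph homomorphisms. In \emph{Proc. WG 2019}.

\bibitem{DG} M.~Dyer and C.~Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures Algorithms}, 17:260--289, 2000.

\bibitem{Faben} J.~Faben. The complexity of counting solutions to generalised satisfiability problems modulo~$k$. arXiv:0809.1836, 2008.

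\bibitem{FJ} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: an initial investigation. \emph{Theory of Computing}, 11:35--57, 2015.

\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.}, 28:57--104, 1998.

\bibitem{FGRZ} J.~Focke, L.~A. Goldberg, M.~Roth and S.~\v{Z}ivn\'y. Counting homomorphisms to $K_4$-minor-free graphs, modulo~2. \emph{SIAM J. Discrete Math.}, 35, 2021. arXiv:2006.16632.

\bibitem{Cactus} A.~G\"obel, L.~A. Goldberg and D.~Richerby. The complexity of counting homomorphisms to cactus graphs modulo~2. \emph{ACM Trans. Comput. Theory}, 6, Article 17, 2014.

\bibitem{GGR} A.~G\"obel, L.~A. Goldberg and D.~Richerby. Counting homomorphisms to square-free graphs, modulo~2. \emph{ACM Trans. Comput. Theory}, 8, Article 12, 2016. arXiv:1501.07539.

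\bibitem{GLS} A.~G\"obel, J.~A.~G. Lagodzinski and K.~Seidel. Counting homomorphisms to trees modulo a prime. \emph{ACM Trans. Comput. Theory}, 13, 2021. arXiv:1802.06103.

\bibitem{GHLX} H.~Guo, S.~Huang, P.~Lu and M.~Xia. The complexity of weighted Boolean \#CSP modulo~$k$. In \emph{Proc. STACS 2011}.

\bibitem{HIK} R.~Hammack, W.~Imrich and S.~Klav\v{z}ar. \emph{Handbook of Product Graphs}. CRC Press, second edition, 2011.

\bibitem{KB19} A.~Kazeminia and A.~A. Bulatov. Counting homomorphisms modulo a prime number. In \emph{Proc. MFCS 2019}. arXiv:1905.10682.

\bibitem{KB25} A.~Kazeminia and A.~A. Bulatov. Modular counting CSP: reductions and algorithms. In \emph{Proc. STACS 2025}, pages 60:1--60:18. arXiv:2501.04224.

\bibitem{LGCF} J.~A.~G. Lagodzinski, A.~G\"obel, K.~Casel and T.~Friedrich. On counting (quantum-)graph homomorphisms in finite fields of prime order. In \emph{Proc. ICALP 2021}. arXiv:2011.04827.

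\bibitem{Lovasz} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\end{thebibliography}

\end{document}
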